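\documentclass[11pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}

\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\la}{\lambda}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\begin{center}
\textbf{\Large Antiperiodic XXZ chains with arbitrary spins:\\[3pt]
A short proof of completeness for Baxter's equation}

\vspace{20pt}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{15pt}

\begin{abstract}
The inhomogeneous XXZ chain with arbitrary spins and twisted antiperiodic boundary conditions is considered. Niccoli and Terras proved that its transfer matrix eigenvalues correspond bijectively to the solutions of Baxter's homogeneous $T$-$Q$ equation, or of a quantum Wronskian relation, in a class of trigonometric polynomials with double period. We give a short, self-contained proof of this theorem. The difficult point, the existence of the $Q$-function, is settled by looking for it among polynomials of twice the expected degree. An underdetermined linear system then yields a polynomial for which the residual of Baxter's equation has more zeros than its degree, and the equation itself brings the degree back to the right value. We also give a brief proof, with one correction, of the companion theorem on the $T$-$Q$ equation with an inhomogeneous term.
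\end{abstract}

\section{Introduction}

This paper concerns the spectrum of the integrable XXZ chain with $N$ sites, carrying arbitrary spins $s_1,\dots,s_N$, under antiperiodic boundary conditions.

These boundary conditions do not conserve the magnetization, so that the usual algebraic Bethe ansatz does not apply. The model was first solved in \cite{BBOY,YB} through Baxter's equation \cite{Bax}
\begin{equation}\label{TQ}
  t(\la)\,Q(\la)=-a(\la)\,Q(\la-\eta)+d(\la)\,Q(\la+\eta).
\end{equation}
Here $t$ is an eigenvalue of the transfer matrix, the coefficients $a$ and $d$ are fixed by the model, and
\begin{equation}\label{Qform}
  Q(\la)=\prod_{j=1}^{N_s}\sinh\frac{\la-\la_j}{2},\qquad N_s=2\sum_{n=1}^N s_n .
\end{equation}
The $Q$-operator of these works rests on an invertibility assumption. Sklyanin's separation of variables (SOV) \cite{Skl90,Skl92}, applied to this model in \cite{NWF,Nic,NT}, needs no such assumption. It describes the spectrum, however, by the restriction of \eqref{TQ} to a finite set, made of $N$ strings with $N_s+N$ points in total. The main result of Niccoli and Terras \cite[Theorem 5.1]{NT} is that the discrete and the functional descriptions are equivalent. This result underlies the computation of form factors in \cite{PT}; see also \cite{JLMT} for a recent $Q$-system approach to the model.

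For twisted rational chains, one passes from the discrete to the functional equation by interpolation, see \cite{KMNT,MN} and the earlier work \cite{TV}. For an eigenvalue $t$, one equation on each string is redundant. Hence $N_s$ linear conditions on $Q$ make the residual of Baxter's equation vanish at $N_s+N$ points, and this is enough. For functions of the form \eqref{Qform} it is not enough, since the residual has $N_s+2N-1$ coefficients. In \cite{NT} the missing $N-1$ equations are obtained through a study of the image of the Baxter operator. Two explicit interpolation matrices are computed, one for the discrete solutions and one for their possible residuals, and their ranks are compared by relating one to the transpose of the other. We know of no other proof.

Our aim is to show that this analysis can be dispensed with. We let $Q$ have degree up to $2N_s$, and we impose the discrete equations both on the strings and on their translates by $i\pi$. There are then $2N_s$ conditions on $2N_s+1$ unknowns, and they produce $2N_s+2N$ zeros of a residual which has $2N_s+2N$ coefficients. Thus \eqref{TQ} holds, and its leading term shows afterwards that the degree is $N_s$.

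This enlargement of the trial space is the new ingredient. The translated strings, the determination of the degree by asymptotics and the Wronskian computation all appear in \cite{NT}, and Section~\ref{sec-sov} follows Sklyanin's method. We prove all that we use, starting from the standard relations of the Yang-Baxter algebra recalled in Section~\ref{sec-model}. The main theorem is established in Section~\ref{sec-hom}. Section~\ref{sec-inh}, on which it does not depend, treats the second functional equation studied in \cite{NT}.

\section{The XXZ chain and its antiperiodic transfer matrix}\label{sec-model}

Let $2s_1,\dots,2s_N$ be positive integers. We suppose that $q=e^\eta$ is not a root of unity, so that $\sinh k\eta\neq0$ for every integer $k\ne0$. The quantum space at site $n$ has a basis $v_0,\dots,v_{2s_n}$ in which $S_n^zv_k=(s_n-k)v_k$, $S_n^+v_0=S_n^-v_{2s_n}=0$ and, for $1\le k\le 2s_n$,
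\[
  S_n^-v_{k-1}=x_kv_k,\qquad S_n^+v_k=x_kv_{k-1},\qquad
  x_k^2=\frac{\sinh(k\eta)\,\sinh((2s_n+1-k)\eta)}{\sinh^2\eta}.
\]
The Lax operators and the monodromy matrix are
\begin{align}
 &\mathsf L_n(\la)=\begin{pmatrix}\sinh(\la+\eta S_n^z)&S_n^-\sinh\eta\\ S_n^+\sinh\eta&\sinh(\la-\eta S_n^z)\end{pmatrix},\\
 &\begin{pmatrix}\mathsf A(\la)&\mathsf B(\la)\\ \mathsf C(\la)&\mathsf D(\la)\end{pmatrix}
  =\mathsf L_N(\la-\xi_N)\cdots\mathsf L_1(\la-\xi_1),\label{mon}
\end{align}
and the antiperiodic transfer matrix with twist $\kappa\ne0$ is
\begin{equation}
  \mathsf T^{(\kappa)}(\la)=\kappa^{-1}\mathsf B(\la)+\kappa\,\mathsf C(\la).
\end{equation}
We set $\xi_n^{(h)}=\xi_n+(s_n-h)\eta$ and
\begin{equation}\label{ad}
  a(\la)=\prod_{n=1}^N\sinh(\la-\xi_n^{(2s_n)}),\qquad d(\la)=\prod_{n=1}^N\sinh(\la-\xi_n^{(0)}).
\end{equation}
The points $\xi_n^{(0)},\dots,\xi_n^{(2s_n)}$ form the $n$-th \emph{string}. Throughout the paper we make the hypothesis of \cite{NT}:\footnote{The period is misprinted as $\pi$ in the arXiv version of \cite{NT}; compare \cite{PT}. All our references to \cite{NT} are to that version.}
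\begin{equation}\label{hyp}
  \text{the $N_s+N$ points of the strings are pairwise distinct modulo $i\pi$.}
\end{equation}

We use the following classical consequences of the Yang-Baxter equation \cite{KS,KR}. Each of $\mathsf B(\la)$, $\mathsf C(\la)$, $\mathsf D(\la)$ and $\mathsf T^{(\kappa)}(\la)$ is a commuting family in $\la$, and
\begin{align}
 &\sinh(\la-\mu)\,\mathsf D(\la)\mathsf B(\mu)=\sinh(\la-\mu+\eta)\,\mathsf B(\mu)\mathsf D(\la)-\sinh\eta\;\mathsf B(\la)\mathsf D(\mu),\label{DB}\\
 &\sinh(\la-\mu)\,\mathsf D(\la)\mathsf C(\mu)=\sinh(\la-\mu-\eta)\,\mathsf C(\mu)\mathsf D(\la)+\sinh\eta\;\mathsf C(\la)\mathsf D(\mu),\label{DC}\\
 &\mathsf A(\la)\mathsf D(\la-\eta)-\mathsf B(\la)\mathsf C(\la-\eta)=a(\la)\,d(\la-\eta).\label{qdet}
\end{align}
We denote by $\Sigma$ the set of eigenvalue functions $t(\la)$ of $\mathsf T^{(\kappa)}(\la)$. As for any commuting family of matrices, common eigenvectors and common eigencovectors give the same set.

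Finally, we write $z=e^\la$, with $z^r=e^{r\la}$ for every $r$, and we let $\TT_M$ be the span of $z^{-M},z^{-M+2},\dots,z^M$. An element of $\TT_M$ which vanishes at $M+1$ points, distinct modulo $i\pi$, is zero. In the expansion of \eqref{mon}, each term of $\mathsf B$ or $\mathsf C$ contains an odd number of off-diagonal factors. Hence the matrix elements of $\mathsf T^{(\kappa)}(\la)$ lie in $\TT_{N-1}$, and $\Sigma\subset\TT_{N-1}$.

\section{The discrete description of the spectrum by SOV}\label{sec-sov}

For $t\in\TT_{N-1}$, let $K_n(t)$ be the space of solutions $(u_0,\dots,u_{2s_n})$ of
\begin{equation}\label{disc}
  t(\xi_n^{(h)})\,u_h=-a(\xi_n^{(h)})\,u_{h+1}+d(\xi_n^{(h)})\,u_{h-1},\qquad 0\le h\le 2s_n .
\end{equation}
On the $n$-th string, $a$ vanishes exactly at $h=2s_n$ and $d$ exactly at $h=0$. Thus $u_{-1}$ and $u_{2s_n+1}$ do not occur in \eqref{disc}, and $u_0$ determines the solution. If $K_n(t)\neq0$, it is therefore spanned by a unique vector $y^{(n)}$ with $y^{(n)}_0=1$.

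Let $\ket{\mathbf 0}=v_0\otimes\dots\otimes v_0$ and, for $\hh=(h_1,\dots,h_N)$ with $0\le h_n\le 2s_n$, put
\begin{equation}\label{basis}
  \ket{\hh}=\prod_{n=1}^N\prod_{k=0}^{h_n-1}\bigg(-\frac{\mathsf B(\xi_n^{(k)})}{a(\xi_n^{(k)})}\bigg)\ket{\mathbf 0}.
\end{equation}

\begin{theorem}\label{th-sov}
The vectors \eqref{basis} form a basis. A function $t\in\TT_{N-1}$ belongs to $\Sigma$ if and only if $K_n(t)\ne0$ for all $n$. In particular, $\Sigma$ does not depend on $\kappa$. The eigencovector $\bra{t}$ is unique up to a factor, and is given by
\begin{equation}\label{wave}
  \moy{t}{\hh}=\prod_{n=1}^N\kappa^{h_n}\,y^{(n)}_{h_n}.
\end{equation}
\end{theorem}

\begin{proof}
In each term of $\mathsf D(\la)$ other than the product of diagonal entries, the leftmost off-diagonal factor is an $S_n^+$. So $\mathsf D(\la)$ is triangular in the basis $v_{h_1}\otimes\dots\otimes v_{h_N}$, ordered lexicographically by $(h_N,\dots,h_1)$, with diagonal entries
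\[
  d_\hh(\la)=\prod_{n=1}^N\sinh(\la-\xi_n^{(h_n)}).
\]
These functions are distinct by \eqref{hyp}. The space of states is thus a direct sum of lines $E_\hh$ on which the commuting family $\mathsf D(\la)$ acts as $d_\hh(\la)$, and $\ket{\mathbf 0}$ spans $E_{\mathbf 0}$.

Let $\mu=\xi_n^{(h_n)}$, so that $\mathsf D(\mu)E_\hh=0$, and let $\ee_n$ be the $n$-th unit vector. By \eqref{DB} and \eqref{DC}, $\mathsf D(\la)$ acts as $d_{\hh+\ee_n}(\la)$ on $\mathsf B(\mu)E_\hh$ and as $d_{\hh-\ee_n}(\la)$ on $\mathsf C(\mu)E_\hh$. Hence
\[
  \mathsf B(\mu)E_\hh\subset E_{\hh+\ee_n},\qquad \mathsf C(\mu)E_\hh\subset E_{\hh-\ee_n}.
\]
Here $E_{\hh\pm\ee_n}=0$ if $h_n\pm1$ is out of range, because $d_{\hh\pm\ee_n}$ then has no zero on the $n$-th string and is not an eigenvalue. For $h_n\geq1$, \eqref{qdet} shows that $-\mathsf B(\mu+\eta)\mathsf C(\mu)$ acts on $E_\hh$ as the non-zero scalar $a(\mu+\eta)d(\mu)$. So $\mathsf B(\xi_n^{(h_n-1)})$ maps $E_{\hh-\ee_n}$ onto $E_\hh$, and by induction $\ket{\hh}$ spans $E_\hh$. Since the operators $\mathsf B$ commute, $\mathsf B(\mu)\ket{\hh}=-a(\mu)\ket{\hh+\ee_n}$, and the same scalar then gives $\mathsf C(\mu)\ket{\hh}=d(\mu)\ket{\hh-\ee_n}$. Therefore
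\begin{equation}\label{act}
  \mathsf T^{(\kappa)}(\xi_n^{(h_n)})\ket{\hh}
  =-\kappa^{-1}a(\xi_n^{(h_n)})\ket{\hh+\ee_n}+\kappa\, d(\xi_n^{(h_n)})\ket{\hh-\ee_n}.
\end{equation}

For any covector $\bra{\psi}$, the function $\bra{\psi}\,(\mathsf T^{(\kappa)}(\la)-t(\la))\,\ket{\hh}$ lies in $\TT_{N-1}$. It is zero if and only if it vanishes at the $N$ points $\xi_n^{(h_n)}$. By \eqref{act}, this holds for all $\hh$ if and only if $\kappa^{-h_1-\dots-h_N}\moy{\psi}{\hh}$ solves \eqref{disc} in each variable $h_n$, that is, belongs to $K_1(t)\otimes\dots\otimes K_N(t)$.
\end{proof}

\begin{rem}\label{rem-right}
Transposition exchanges $S_n^+$ and $S_n^-$. It thus turns $\mathsf C$ and $\mathsf T^{(\kappa)}$ into the operators $\mathsf B$ and $\mathsf T^{(1/\kappa)}$ of the chain with its sites in reverse order. By Theorem~\ref{th-sov} for that chain, the eigenvector $\ket{t}$ is also unique up to a factor, and $\moy{\hh}{t}=\prod_n\kappa^{-h_n}y^{(n)}_{h_n}$. Here $\bra{\hh}$ is built on $\bra{\mathbf 0}$ as in \eqref{basis}, with $\mathsf C$ in place of $\mathsf B$.
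\end{rem}

\section{From the SOV spectrum to the homogeneous functional equation}\label{sec-hom}

We write $f^\pm(\la)=f(\la\pm\eta)$ and $\hQ(\la)=Q(\la+i\pi)$, and we define
\begin{equation}
  w(\la)=\prod_{n=1}^N\prod_{h=1}^{2s_n-1}\sinh(\la-\xi_n^{(h)}),\qquad
  w_\epsilon=2\epsilon\Big(\frac i2\Big)^{N_s}w\quad(\epsilon=\pm1).
\end{equation}
By factorization of polynomials, the functions \eqref{Qform} are exactly the functions
\begin{equation}\label{QP}
  Q=z^{-N_s/2}P(z),\qquad P(z)=p_0+\dots+p_{N_s}z^{N_s},\qquad p_0\,p_{N_s}=(-1/4)^{N_s}.
\end{equation}
Shifting one root by $2i\pi$ changes $Q$ into $-Q$. Uniqueness of $Q$ therefore means uniqueness up to sign, that is, uniqueness of the roots modulo $2i\pi$.

The main theorem of \cite{NT} reads as follows.

\begin{theorem}\label{th-hom}
Assume \eqref{hyp}. For a function $t$, the three statements below are equivalent.
\begin{enumerate}
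\item $t\in\Sigma$.
\item $t$ is entire, $t(\la+i\pi)=(-1)^{N-1}t(\la)$, and Baxter's equation \eqref{TQ} has a solution $Q$ of the form \eqref{Qform}.
\item $t$ is entire, and there are $\epsilon=\pm1$ and $Q$ of the form \eqref{Qform} such that
\begin{align}
  &Q\,\hQ^-+\hQ\,Q^-=d\,w_\epsilon,\label{W}\\
  &Q^+\hQ^--\hQ^+Q^-=t\,w_\epsilon.\label{V}
\end{align}
\end{enumerate}
When they hold, $Q$ and $\epsilon$ are unique, $Q$ is the same in 2 and 3, and
\begin{equation}\label{adm}
  \big(Q(\xi_n^{(0)}),\,Q(\xi_n^{(0)}+i\pi)\big)\ne(0,0),\qquad 1\le n\le N.
\end{equation}
\end{theorem}

We first explain how \eqref{TQ} is tied to Section~\ref{sec-sov}. For $t\in\TT_{N-1}$ and any function $Q$, consider the residual
\[
  \mathcal F Q=t\,Q+a\,Q^--d\,Q^+
\]
and the two vectors
\begin{equation}\label{vectors}
  \mathbf Q^{(n)}=\big(Q(\xi_n^{(h)})\big)_{0\le h\le 2s_n},\qquad
  \widetilde{\mathbf Q}^{(n)}=\big((-1)^hQ(\xi_n^{(h)}+i\pi)\big)_{0\le h\le 2s_n}.
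\end{equation}
A shift by $i\pi$ multiplies $t$ by $(-1)^{N-1}$, and $a$ and $d$ by $(-1)^N$. Comparing with \eqref{disc}, we get
\begin{equation}\label{link}
\begin{aligned}
  &\mathcal FQ(\xi_n^{(h)})=0\ \text{ for }0\le h\le 2s_n&&\iff\quad \mathbf Q^{(n)}\in K_n(t),\\
  &\mathcal FQ(\xi_n^{(h)}+i\pi)=0\ \text{ for }0\le h\le 2s_n&&\iff\quad \widetilde{\mathbf Q}^{(n)}\in K_n(t).
\end{aligned}
\end{equation}
The theorem therefore has the following consequence.

\begin{corollary}
The set $\Sigma$ is in bijection with the multisets $\{\la_1,\dots,\la_{N_s}\}$ in $\mathbb C/2i\pi\mathbb Z$ for which $t=(-aQ^-+dQ^+)/Q$ is entire and satisfies $t(\la+i\pi)=(-1)^{N-1}t(\la)$. For each $n$, one at least of the vectors \eqref{vectors} is non-zero, and it can replace $y^{(n)}$ in the eigenstates of Theorem~\ref{th-sov} and Remark~\ref{rem-right}.
\end{corollary}

The proof of Theorem~\ref{th-hom} uses two elementary lemmas.

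\begin{lemma}\label{lem-deg}
Let $t\in\TT_{N-1}$ and $Q=z^{-N_s/2}P(z)$, where $P$ is a non-zero polynomial of any degree $m$. Then $\mathcal FQ=z^{-N-N_s/2}R(z)$ for a polynomial $R$ such that
\begin{itemize}
\item[\textup{(a)}] $\deg R\le m+2N$ and $R(0)=0$;
\item[\textup{(b)}] if $R=0$, then $P(0)\neq0$ and $m=N_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma=\sum_n\xi_n$ and $c_\pm=(\pm2)^{-N}e^{\mp\sigma}$. The coefficient of $z^{\pm N}$ is $c_\pm q^{\pm N_s/2}$ in $a$, it is $c_\pm q^{\mp N_s/2}$ in $d$, and it is zero in $t$. Moreover
\[
  R(z)=z^N\big[\,t\,P(z)+q^{N_s/2}a\,P(z/q)-q^{-N_s/2}d\,P(qz)\big].
\]
If $p_kz^k$ and $p_mz^m$ are the lowest and highest non-zero terms of $P$, this gives
\[
  R(z)=-2c_-\,p_k\sinh(k\eta)\,z^k+\dots+2c_+\,p_m\sinh((N_s-m)\eta)\,z^{m+2N},
\]
where the dots stand for intermediate powers. Both claims follow.
\end{proof}

\begin{lemma}\label{lem-W}
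Let $t$ be entire and let $Q$ be of the form \eqref{Qform}. The pair $(t,Q)$ satisfies statement 2 of Theorem~\ref{th-hom} if and only if it satisfies statement 3 for some $\epsilon$. In that case \eqref{adm} holds.
\end{lemma}

\begin{proof}
Let $W$ and $V$ be the left-hand sides of \eqref{W} and \eqref{V}. The definitions give
\begin{equation}\label{ident}
  (dw)^+=aw,\qquad VQ=WQ^+-W^+Q^-.
\end{equation}
If \eqref{W} holds, then $W^+=aw_\epsilon$ and $VQ=w_\epsilon\,(dQ^+-aQ^-)$, so that \eqref{V} is equivalent to \eqref{TQ}. Furthermore $W^+=Q^+\hQ+\hQ^+Q$, while $aw_\epsilon$ does not vanish at $\xi_n^{(0)}$. This proves \eqref{adm}. Next, a shift by $i\pi$ multiplies $V$ by $(-1)^{N_s+1}$ and $w$ by $(-1)^{N_s-N}$, so \eqref{V} implies the quasi-periodicity of $t$.

It only remains to deduce \eqref{W} from statement 2. Shifting \eqref{TQ} by $i\pi$ gives $t\hQ=a\hQ^--d\hQ^+$, and eliminating $t$ gives $dW^+=aW$. By \eqref{ident}, the rational function $W/(dw)$ of $z$ is invariant under $z\mapsto qz$. It is therefore a constant $c$. In the notation \eqref{QP},
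\[
  W=(-i)^{N_s}q^{N_s/2}z^{-N_s}\big[P(z)P(-z/q)+P(-z)P(z/q)\big].
\]
The product of the coefficients of $z^{N_s}$ and $z^{-N_s}$ is $4(p_0p_{N_s})^2$ for $W$, and $(-1/4)^{N_s}$ for $dw$. Hence $c^2=4(-1/4)^{N_s}$, that is, $c=\pm2(i/2)^{N_s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hom}]
\emph{1 implies 2.} Let $t\in\Sigma$. Since $t\in\TT_{N-1}$, it is entire and has the required quasi-periodicity. We look for $Q=z^{-N_s/2}P(z)$, with $P$ a polynomial of degree at most $2N_s$, such that
\begin{equation}\label{system}
  Q(\xi_n^{(h)})=y_h^{(n)}\,Q(\xi_n^{(0)}),\qquad
  (-1)^hQ(\xi_n^{(h)}+i\pi)=y_h^{(n)}\,Q(\xi_n^{(0)}+i\pi)
\end{equation}
for $1\le n\le N$ and $1\le h\le 2s_n$. These are $2N_s$ homogeneous linear equations for the $2N_s+1$ coefficients of $P$, so there is a solution $P\ne0$.

By \eqref{system}, both vectors \eqref{vectors} are multiples of $y^{(n)}$. By \eqref{link}, the polynomial $R$ of Lemma~\ref{lem-deg} then vanishes at the points $z=\pm e^{\xi_n^{(h)}}$, $1\le n\le N$, $0\le h\le 2s_n$. These $2N_s+2N$ points are distinct by \eqref{hyp}. By part (a) of the lemma, $R$ also vanishes at $z=0$, and its degree is at most $2N_s+2N$. Hence $R=0$, which is \eqref{TQ}. By part (b), $P(0)\ne0$ and $\deg P=N_s$, so a multiple of $Q$ has the form \eqref{QP}.

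\smallskip
\emph{2 is equivalent to 3, with the same $Q$, and implies \eqref{adm}.} This is Lemma~\ref{lem-W}.

\smallskip
\emph{2 implies 1.} The function $t=(-aQ^-+dQ^+)/Q$ is rational in $z$ and entire in $\la$, hence a Laurent polynomial in $z$. Since $Q^\pm/Q$ have finite limits at $z=0$ and $z=\infty$, its exponents lie between $-N$ and $N$. The quasi-periodicity then gives $t\in\TT_{N-1}$. By \eqref{link} and \eqref{adm}, each $K_n(t)$ is non-zero, so $t\in\Sigma$ by Theorem~\ref{th-sov}.

\smallskip
\emph{Uniqueness.} Given two solutions \eqref{QP} of \eqref{TQ}, some non-trivial linear combination of them has $P(0)=0$, and so vanishes by Lemma~\ref{lem-deg}(b). The two solutions are thus proportional, and they agree up to sign by the normalization in \eqref{QP}. Finally, \eqref{W} determines $\epsilon$.
\end{proof}

\section{From the SOV spectrum to the inhomogeneous functional equation}\label{sec-inh}

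Following the off-diagonal Bethe ansatz \cite{CYSW}, one may keep $Q$-functions with the ordinary period,
\begin{equation}\label{Qord}
  Q(\la)=\prod_{j=1}^{N_s}\sinh(\la-\la_j),
\end{equation}
at the price of an extra term in Baxter's equation. The equation studied in \cite[Section~4]{NT} depends on a parameter $\beta=e^\alpha$. With $x=\alpha+\sum_j\la_j$, it reads
\begin{align}
  &t\,Q=-\frac{z}{\beta}\,a\,Q^-+\frac{\beta}{qz}\,d\,Q^++F,\label{TQinh}\\
  &F=2q^{-\frac{N_s+1}{2}}\sinh\Big(\la-x+\sum_{n=1}^N\sum_{h=1}^{2s_n}\xi_n^{(h)}+\frac{N_s+1}{2}\,\eta\Big)
    \prod_{n=1}^N\prod_{h=0}^{2s_n}\sinh(\la-\xi_n^{(h)}).\notag
\end{align}
A solution \eqref{Qord} is called \emph{admissible} if $Q(\xi_n^{(0)})\ne0$ for all $n$.

\begin{theorem}\label{th-inh}
Assume \eqref{hyp}. For an entire function $t$, the three statements below are equivalent.
\begin{enumerate}
\item $t\in\Sigma$.
\item For some $\beta\neq0$, equation \eqref{TQinh} has an admissible solution \eqref{Qord}.
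\item For all but finitely many $\beta$, equation \eqref{TQinh} has a solution \eqref{Qord}, which is unique up to sign and admissible.
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem 4.1 of \cite{NT} asserts in addition that a solution \eqref{Qord} exists for \emph{every} $\alpha$. This clause has to be dropped. Take $N=1$, $s_1=1/2$, $\xi_1=0$, the eigenvalue $t=-\sinh\eta$, and $\alpha=-\eta/2$. At $\la=\eta/2$, equation \eqref{TQinh} gives $Q(\eta/2)=q\,Q(-\eta/2)$. In $\TT_1$ this forces $Q$ to be a multiple of $e^\la$, which is not of the form \eqref{Qord}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th-inh}]
For $Q$ of the form \eqref{Qord}, the right-hand side $Z$ of \eqref{TQinh} lies in $\TT_{N_s+N+1}$. The highest and lowest coefficients of $F$ are
\[
  2^{-N_s}c_+\,e^{-x}q^{-N_s/2}\qquad\text{and}\qquad-(-2)^{-N_s}c_-\,e^{x}q^{-N_s/2-1},
\]
with $c_\pm$ as in the proof of Lemma~\ref{lem-deg}. They cancel the highest coefficient of the first term of $Z$ and the lowest coefficient of the second. So $Z\in\TT_{N_s+N-1}$. It follows that an entire $t$ satisfying \eqref{TQinh} lies in $\TT_{N-1}$. It also follows that, for $t\in\TT_{N-1}$, equation \eqref{TQinh} is equivalent to its restriction to the strings. There $F=0$, and the restriction says that
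\begin{equation}\label{gauge}
  \Big(\beta^{-h}g_{n,h}\,Q(\xi_n^{(h)})\Big)_{0\le h\le 2s_n}\in K_n(t)\quad\text{for all }n,
  \qquad g_{n,h}=\prod_{k=0}^{h-1}e^{\xi_n^{(k)}}.
\end{equation}
Hence 2 implies 1 by Theorem~\ref{th-sov}. Clearly 3 implies 2.

Let now $t\in\Sigma$. Then \eqref{gauge} is a system of $N_s$ linear equations,
\[
  g_{n,h}\,Q(\xi_n^{(h)})=\beta^h\,y_h^{(n)}\,Q(\xi_n^{(0)}),\qquad 1\le n\le N,\quad 1\le h\le 2s_n,
\]
for the $N_s+1$ coefficients of $Q\in\TT_{N_s}$. The signed maximal minors of its matrix define a solution $Q_\beta$ which is polynomial in $\beta$, and which spans the space of solutions whenever it is non-zero. At $\beta=0$ the system has rank $N_s$, and $Q_0$ is a non-zero multiple of $\prod_n\prod_{h=1}^{2s_n}\sinh(\la-\xi_n^{(h)})$. The two extreme coefficients of $Q_\beta$ and the values $Q_\beta(\xi_n^{(0)})$ are therefore polynomials in $\beta$ which do not vanish at $0$. For $\beta\neq0$ outside their finitely many zeros, a multiple of $Q_\beta$, unique up to sign, has the form \eqref{Qord} and is admissible. So 1 implies 3.
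\end{proof}

\section{Conclusion}

We have proved the completeness of Baxter's homogeneous equation and of the Wronskian relation for the antiperiodic XXZ chain, for all spins and all the inhomogeneities allowed in \cite{NT}. Once the degree of the trial polynomial is doubled, the existence of $Q$ rests on two facts: a homogeneous linear system with more unknowns than equations has a non-zero solution, and a polynomial with more zeros than its degree vanishes. No interpolation matrix has to be written down, and no rank has to be compared. As in \cite{NT}, the hypothesis \eqref{hyp} is needed for the SOV basis, so that the homogeneous chain is not covered.

\begin{thebibliography}{99}

\bibitem{BBOY} M.~T. Batchelor, R.~J. Baxter, M.~J. O'Rourke and C.~M. Yung, \emph{Exact solution and interfacial tension of the six-vertex model with anti-periodic boundary conditions}, J. Phys. A \textbf{28} (1995), 2759.

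\bibitem{Bax} R.~J. Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.

\bibitem{CYSW} J.~Cao, W.-L. Yang, K.~Shi and Y.~Wang, \emph{Off-diagonal Bethe ansatz and exact solution of a topological spin ring}, Phys. Rev. Lett. \textbf{111} (2013), 137201.

\bibitem{JLMT} Y.~Jiang, Y.-C. Liu, Y.~Miao and Z.-X. Tan, \emph{Rational $Q$-systems for integrable spin chains without $U(1)$ symmetry}, SciPost Phys. \textbf{20} (2026), 175, arXiv:2512.01551.

\bibitem{KR} A.~N. Kirillov and N.~Yu. Reshetikhin, \emph{Exact solution of the integrable XXZ Heisenberg model with arbitrary spin. I}, J. Phys. A \textbf{20} (1987), 1565.

\bibitem{KMNT} N.~Kitanine, J.~M. Maillet, G.~Niccoli and V.~Terras, \emph{On determinant representations of scalar products and form factors in the SoV approach: the XXX case}, J. Phys. A \textbf{49} (2016), 104002, arXiv:1506.02630.

\bibitem{KS} P.~P. Kulish and E.~K. Sklyanin, \emph{Quantum spectral transform method. Recent developments}, Lecture Notes in Physics \textbf{151}, Springer, 1982, 61--119.

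\bibitem{MN} J.~M. Maillet and G.~Niccoli, \emph{On quantum separation of variables beyond fundamental representations}, SciPost Phys. \textbf{10} (2021), 026, arXiv:1903.06618.

\bibitem{Nic} G.~Niccoli, \emph{Antiperiodic spin-1/2 XXZ quantum chains by separation of variables: Complete spectrum and form factors}, Nucl. Phys. B \textbf{870} (2013), 397, arXiv:1205.4537.

\bibitem{NT} G.~Niccoli and V.~Terras, \emph{Antiperiodic XXZ chains with arbitrary spins: Complete eigenstate construction by functional equations in separation of variables}, Lett. Math. Phys. \textbf{105} (2015), 989, arXiv:1411.6488.

\bibitem{NWF} S.~Niekamp, T.~Wirth and H.~Frahm, \emph{The XXZ model with anti-periodic twisted boundary conditions}, J. Phys. A \textbf{42} (2009), 195008, arXiv:0902.1079.

\bibitem{PT} H.~Pei and V.~Terras, \emph{On scalar products and form factors by Separation of Variables: the antiperiodic XXZ model}, arXiv:2011.06109.

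\bibitem{Skl90} E.~K. Sklyanin, \emph{Functional Bethe ansatz}, in: Integrable and superintegrable systems, World Scientific, 1990, 8--33.

\bibitem{Skl92} E.~K. Sklyanin, \emph{Quantum inverse scattering method. Selected topics}, in: Quantum group and quantum integrable systems, World Scientific, 1992, 63--97.

\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Bases of Bethe vectors and difference equations with regular singular points}, arXiv:q-alg/9504011.

\bibitem{YB} C.~M. Yung and M.~T. Batchelor, \emph{Exact solution for the spin-$s$ XXZ quantum chain with non-diagonal twists}, Nucl. Phys. B \textbf{446} (1995), 461, arXiv:hep-th/9502041.

\end{thebibliography}

\end{document}
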